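# The optimal order of strong approximation for semilinear heat equations with additive noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the covariance kernel of the noise governs the best possible strong convergence order for nonlinear stochastic heat equations, including the Allen–Cahn equation. We treat Matérn-type noise on bounded convex domains in dimension at most three. The lower bounds hold for every non-affine drift in our class and for all adaptive algorithms using arbitrary linear functionals of the noise. For space-time white noise on the circle, the minimal error for a point value is of exact order $n^{-5/6}$, where $n$ is the number of functionals. An explicit scheme attains this order up to logarithms. It has order $5/4$ in time and $5/2$ in space, and lowers the best known cost of accuracy $\delta$ from $\delta^{-5/3}$ to the optimal $\delta^{-6/5}$.

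## 1. Introduction

### 1.1 The problem

Let $d\le3$. Let $\mathcal D$ be a bounded convex domain in $\mathbb R^d$ with Dirichlet or Neumann boundary conditions, or the torus $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$. In $H=L^2(\mathcal D)$ consider
$$du=(\Delta u+f(u))\,dt+dW,\qquad u(0)=u_0,\qquad 0\le t\le T.$$
We make the following assumptions throughout.

- The function $f$ is smooth, $f'\le K$ for some $K\geq0$, and $f$ and each of its derivatives grow at most polynomially.
- The initial value is deterministic, $u_0\in\operatorname{dom}\Delta$ and $\Delta u_0\in L^\infty$.
- The Wiener process $W$ has a stationary spatial covariance $q$ with
$$\hat q(k)\asymp(1+|k|^2)^{-\sigma},\qquad \sigma\ge0,\qquad \alpha:=\sigma+1-d/2>0.\tag{1}$$

The Matérn kernel of smoothness $\nu$ has $\alpha=1+\nu$. Space-time white noise in dimension one has $\alpha=1/2$.

Write $\dot W=B\xi$. Here $\xi$ is white noise over $\mathfrak H=L^2((0,T)\times\mathbb R^d)$, and $B$ is the Fourier multiplier $\hat q^{1/2}$ followed by restriction to $\mathcal D$. On the torus, replace $\mathbb R^d$ by $\mathbb T^d$. The covariance operator $Q=BB^*$ need not commute with $\Delta$.

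An *algorithm* observes $\xi(h_1),\xi(h_2),\dots$, choosing each $h_j\in\mathfrak H$ measurably from its earlier observations. It stops at a stopping time $\mathsf n$ and returns a measurable function of its observations. It may use independent randomness. For a real or $H$-valued random variable $F$, define
$$e_n(F)=\inf\big\{(\mathbb E\|F-\widehat F\|^2)^{1/2}:\ \widehat F\text{ is the output of an algorithm with }\mathbb E\,\mathsf n\le n\big\}.$$

### 1.2 Previous results

Kovács, Lang and Petersson [KLP] asked how the regularity of $q$ determines convergence rates on bounded domains. For Matérn noise and Dirichlet conditions, their estimates combined with [QW] give the finite element error $h^r+\Delta t^{r/2}$ for $r<\min(1+\nu,3/2)$. In terms of $n$, this is order $\min(1+\nu,3/2)/(d+2)$. The cap arises because stationary noise violates the boundary condition.

For linear equations, minimal errors are known when $Q$ is diagonal and the observations are point values of the driving Brownian motions [MRW]. A scheme of temporal order $3/2$ is known for the linear equation with regular noise [CP].

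For white noise in dimension one, the proposals of Davie–Gaines [DG] and Jentzen–Kloeden [JK] to sample better functionals led to the following progression. Arbitrarily small losses in the exponents are ignored.

| Source | Time order | Space order | Cost of accuracy $\delta$ |
|---|---|---|---|
| Gyöngy [G] | $1/4$ | $1/2$ | $\delta^{-6}$ |
| Jentzen [J], Wang [W] | $1/2$ | $1/2$ | $\delta^{-4}$ |
| Djurdjevac–Gerencsér–Kremp [DGK] | $1$ | $1/2$ | $\delta^{-3}$ |
| Anzeletti–Gerencsér–Kremp [AGK], on the grid | $1$ | $3/2$ | $\delta^{-5/3}$ |
| **Theorem 2**, on the grid | $5/4$ | $5/2$ | $\delta^{-6/5}$ |

For multiplicative noise, [DG] proves a lower bound over all choices of functionals. As [AGK] points out, no such bound was available for additive noise. The additive-noise lower bounds in [DG, DGK] concern particular families of functionals.

### 1.3 New results

Put
$$\gamma=\min\Big\{\frac12+\frac{2\alpha}{d+2},\ \frac32\Big\},\qquad \gamma_*=\min\Big\{\frac\alpha d,\ \frac32\Big\}.$$

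**Theorem 1.** Suppose that $f$ is not affine, and let $0\ne\varphi\in H$. There is $c>0$ such that for all $\varepsilon>0$ and $n\ge1$,
$$c\,n^{-\gamma}\le e_n(\langle u(T),\varphi\rangle)\le C_\varepsilon n^{-\gamma+\varepsilon},\qquad
c\,n^{-\gamma_*}\le e_n(u(T))\le C_\varepsilon n^{-\gamma_*+\varepsilon}.$$
Non-adaptive algorithms attain the upper bounds. Moreover, $e_n(u(T,x))\ge c_xn^{-\gamma}$ with $c_x>0$ for every $x\in\mathcal D$.

Thus neither the boundary condition nor adaptivity affects the optimal order. For $d=2$ and $\nu=1$, the order $3/8$ from [KLP] compares with the optimal orders $1$ for the field and $3/2$ for an observable. The hypothesis on $f$ is necessary, since $e_1(\langle u(T),\varphi\rangle)=0$ for affine $f$.

**Theorem 2.** Let $\mathcal D=\mathbb T$ and $B=I$. For $N\ge3$ put $t_m=mT/N^2$ and $x_j=2\pi j/(8N)$.

(a) The explicit scheme of Section 5.1 computes values $\widehat u_{m,j}$ in $O(N^3\log^2N)$ operations, and for every $p<\infty$,
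$$\max_{m,j}\|u(t_m,x_j)-\widehat u_{m,j}\|_{L^p(\Omega)}\le C_pN^{-5/2}(\log N)^{c_p}.$$

(b) If $f$ is not affine, then $e_n(u(T,x))\asymp n^{-5/6}$ for every $x$.

An operation is an arithmetic operation or comparison, a Gaussian sample, or an evaluation of $f,f'',f^{(4)}$ or an elementary function. By (b), the scheme is optimal up to logarithms, even among methods that compute only one point value.

The upper bounds in Theorem 1 count observations only. We prove a matching bound on arithmetic cost only in the setting of Theorem 2. We also assume more smoothness of $f$ than [DGK, AGK].

The lower bounds exploit the fact that $n$ observations can remove only a part of rank $2n$ from the second derivative of the solution with respect to the noise. The upper bounds use the Gaussian Poincaré inequality, as in gradient-based dimension reduction [ZCPM]. The scheme averages the drift over the unobserved noise, in the spirit of optimal prediction [CHK]. The idea of adding accurate grid samples of the linear solution comes from [DG, AGK].

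## 2. Preliminaries

We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm, $2\le p<\infty$. The letter $R$ denotes a random variable, changing from line to line, each of whose moments is bounded uniformly in all discretisation parameters. For $z=(t,x)$ put $|z|=|t|^{1/2}+|x|$. Set
$$S(t)=e^{t\Delta},\qquad Gg(t)=\int_0^tS(t-s)g(s)\,ds,\qquad O=GB\xi .$$
Then
$$u=Su_0+O+v,\qquad v=Gf(u).$$

### 2.1 The heat semigroup

The semigroup is positive and contractive on every $L^r$. For $0<t\le T$ and $1\le r\le\infty$,
$$\|S(t)\phi\|_{L^\infty}+t^{1/2}\|\nabla S(t)\phi\|_{L^\infty}+t\|\Delta S(t)\phi\|_{L^\infty}\lesssim t^{-d/(2r)}\|\phi\|_{L^r}.\tag{2}$$
See [Ou, Chapters 6–7] for the first and third terms, and [WY] for the Neumann gradient bound. In the Dirichlet case, comparison with a supporting half-space gives $|S(t)\phi(x)|\lesssim t^{-1/2}\operatorname{dist}(x,\partial\mathcal D)\|\phi\|_{L^\infty}$. The interior gradient estimate then gives the gradient bound.

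Consequently, for $z=(t,x)$, $z'=(t',x')$, $t\le t'$ and $j=0,1$,
$$|\Delta^jS(t)\phi(x)-\Delta^jS(t')\phi(x')|\lesssim t^{-j-d/(2r)}\min\{1,|z-z'|/\sqrt t\}\,\|\phi\|_{L^r}.\tag{3}$$

We also use the following standard facts.

- The eigenvalues of $-\Delta$ satisfy $1+\lambda_j\gtrsim j^{2/d}$.
- The embedding $H^\rho(\mathcal D)\subset H$ has singular values $O(j^{-\rho/d})$.
- The space $\dot H^s=\operatorname{dom}(1-\Delta)^{s/2}$ embeds in $H^s$ for $0\le s\le2$, and equals $H^s$ for $s<1/2$ [KLP, §2.2].

### 2.2 Dependence on the noise

Replace $O$ by an arbitrary continuous function $o$. Then $f(u)=f(Su_0+o)+cv$ with $c\le K$, so comparison gives
$$\|v\|_{L^\infty}\le Te^{KT}\|f(Su_0+o)\|_{L^\infty}.$$
Hence the solution exists globally. The implicit function theorem shows that $o\mapsto u$ is smooth in the supremum norm.

Put $U=f'(u)$, and let $\Gamma(t,s)$ be the propagator of $\partial_t-\Delta-U$. It is positive and dominated by $e^{K(t-s)}S(t-s)$. Define
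$$\mathcal K\eta(t)=\int_0^t\Gamma(t,s)(U\eta)(s)\,ds.$$
The derivatives with respect to $\xi$ in directions $h,h'\in\mathfrak H$ are
$$Dv[h]=\mathcal KGBh,\qquad Du[h]=(1+\mathcal K)GBh,\tag{4}$$
$$D^2u(t)[h,h']=\int_0^t\Gamma(t,s)\big(f''(u)\,Du[h]\,Du[h']\big)(s)\,ds.\tag{5}$$
They grow at most polynomially in $\|O\|_{L^\infty}$. This justifies the Gaussian integrations by parts below.

Let $P$ be a deterministic orthogonal projection in $\mathfrak H$, and put $P^\perp=1-P$. The Gaussian Poincaré inequality, applied conditionally, gives
$$\mathbb E\|F-\mathbb E[F\mid P\xi]\|^2\le\mathbb E\|DF\,P^\perp\|_{\rm HS}^2.\tag{6}$$
For real $F$ the same holds with $p$-th moments, up to a constant $C_p$ [P].

Put $\nu=\alpha-1$. When $\nu>0$, let $W'$ be a centred Gaussian field with covariance $Q$, independent of $\xi$. For $0\le\rho<\nu$,
$$\|W'\|_{H^\rho\cap L^\infty}\le R.\tag{7}$$
Indeed, the embedding $H^\sigma\subset H^\rho$ is Hilbert–Schmidt [KLP, Lemma 2.3], and Kolmogorov's criterion applies because $q$ is Hölder continuous.

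**Lemma 3.**

(a) If $0<\beta\le\alpha$ and $\beta<1$, then $\|u(z)-u(z')\|_p\lesssim|z-z'|^\beta$, and likewise for $O$. Consequently the parabolic $C^\beta$ norm of $u$ is at most $R$ for $\beta<\min(\alpha,1)$.

(b) If $\nu>0$ and $0<s<\min(\nu,1/2)$, then $\|u(t)\|_{H^{1+s}}$ and $\|\nabla u(t)\|_{L^p}$ have all moments, uniformly in $t$.

*Proof.* By (2), (3) and spectral calculus, $G$ maps bounded functions to functions that are Lipschitz for $|z|$ and bounded in $H^{3/2}$. Since $Su_0=u_0+G\Delta u_0$ and $u_0=S(T)u_0-(G\Delta u_0)(T)$, it suffices to treat $O$.

(a) If $d=1$ we may assume $\beta\ge1/2$. Then $B$ maps $L^2$ into $H^{\beta-1+d/2}\subset L^r$, where $d/r=1-\beta$. By (2), (3) and the Itô isometry, the variance of $O(z)-O(z')$ is at most
$$C\int_0^Tt^{\beta-1}\min\{1,|z-z'|^2/t\}\,dt\lesssim|z-z'|^{2\beta}.$$
Gaussianity and Kolmogorov's criterion finish the proof.

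(b) Spectral calculus gives $\mathbb E\|O(t)\|_{\dot H^{1+s}}^2\lesssim\mathbb E\|W'\|_{\dot H^s}^2<\infty$. Interpolation between $L^2$ and $L^\infty$ gives
$$\|\nabla S(r)W'\|_{L^p}\lesssim r^{-1/2+s/p}\|W'\|_{H^s\cap L^\infty}.$$
By Gaussianity and Minkowski's inequality,
$$\|\nabla O(t)\|_{L^p(\Omega\times\mathcal D)}^2\lesssim\int_0^T\mathbb E\|\nabla S(r)W'\|_{L^p}^2\,dr<\infty.\qquad\square$$

## 3. Lower bounds

### 3.1 A test for adaptive algorithms

Let $F$ be a $C^2$ function of $O$ which, together with its first two derivatives, grows at most polynomially.

**Lemma 4.** Let $h_1,\dots,h_k\in\mathfrak H$ be deterministic, with $\|\sum c_ih_i\|\le L|c|$ for all $c\in\mathbb R^k$. Consider either of the following cases.

1. $F$ is $H$-valued, $\phi_1,\dots,\phi_k$ are orthonormal in $H$, $\mathsf M_{ij}=\langle DF[h_j],\phi_i\rangle$, and $r=1$.
2. $F$ is real, $\mathsf M_{ij}=D^2F[h_i,h_j]$, and $r=2$.

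If $\zeta$ is a function of $m$ fixed linear functionals of $\xi$ and $|\zeta|\le1$, then
$$|\mathbb E[\zeta\operatorname{tr}\mathsf M]|\le\sqrt{2k}\,L^re_n(F)+\sqrt{2k(n+m)}\,\big(\mathbb E\|\mathsf M\|_{\rm op}^2\big)^{1/2}.$$

*Proof.* Take any algorithm and give it the $m$ functionals in advance. Let $\mathcal G$ be the σ-field of its information when it stops. Let $P$ be the random projection onto the observed directions.

By Gram–Schmidt, we may take those directions to be orthonormal. Each direction is fixed once the previous observations are given. Induction therefore shows that, conditionally on $\mathcal G$, the noise on the range of $P^\perp$ is still white. This is the standard conditioning argument of [TWW, Chapter 6].

Let $\xi_i$ be orthonormal coordinates of the remaining noise. Conditional integration by parts gives
$$\mathbb E[F\xi_i\mid\mathcal G]=\mathbb E[\partial_iF\mid\mathcal G],\qquad
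\mathbb E[F(\xi_i\xi_j-\delta_{ij})\mid\mathcal G]=\mathbb E[\partial_i\partial_jF\mid\mathcal G].$$
Write $V=\mathbb E[\|F-\mathbb E[F\mid\mathcal G]\|^2\mid\mathcal G]$. In the two cases respectively, Bessel's inequality yields
$$V\ge\|\mathbb E[DF\mid\mathcal G]P^\perp\|_{\rm HS}^2,\qquad
V\ge\tfrac12\|P^\perp\mathbb E[D^2F\mid\mathcal G]P^\perp\|_{\rm HS}^2 .$$

It follows that $\overline{\mathsf M}=\mathbb E[\mathsf M\mid\mathcal G]$ can be written as $\mathsf M_1+\mathsf M_2$, with
$$\|\mathsf M_1\|_{\rm HS}\le L^r\sqrt{2V},\qquad\operatorname{rank}\mathsf M_2\le\min\{k,2(\mathsf n+m)\}.$$
Compute the trace in an orthonormal basis adapted to $\ker\mathsf M_2$. This gives
$$|\operatorname{tr}\overline{\mathsf M}|\le L^r\sqrt{2kV}+\sqrt{2k(\mathsf n+m)}\,\|\overline{\mathsf M}\|_{\rm op}.$$
Take expectations and use Cauchy–Schwarz. The claim follows because $\zeta$ is $\mathcal G$-measurable and $\mathbb EV$ is at most the mean square error of the algorithm. $\square$

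In particular, suppose that $\|\mathsf M\|_{\rm op}\le R$ and $\mathbb E[\zeta\mathsf M_{ii}]\ge c>0$, uniformly in $i$ and $k$. Then, for a sufficiently large constant $C$,
$$e_n(F)\gtrsim\sqrt k\,L^{-r}\qquad\text{whenever }k\ge C(n+m).\tag{8}$$

### 3.2 Observables

Let $\mu$ be a nonzero finite signed measure on $\mathcal D$, and let $F=\int u(T)\,d\mu$. Put
$$\Psi(s)=\Gamma(T,s)^*\mu,\qquad\Psi_+(s)=S(T-s)|\mu|,\qquad a=f''(u)\Psi.$$
Then $|\Psi|\lesssim\Psi_+$, and $a$ is continuous for $s<T$. By (5),
$$D^2F[h,h']=\int_0^T\!\!\int_{\mathcal D}a\,Du[h]\,Du[h'].$$

**Step 1: $a$ does not vanish identically.** Let $u^0,\Psi^0$ correspond to $o=0$. As $s\uparrow T$, $\Psi^0(s)$ converges to $\mu$ in distributions. Hence $\Psi^0(z_0)\ne0$ at some $z_0\in(0,T)\times\mathcal D$.

Choose $y$ with $f''(y)\ne0$. Let $w$ be a smooth bump around $z_0$ with $w(z_0)=y-u^0(z_0)$, and shrink its support while keeping its height fixed. By Duhamel's formula, the function $\Psi$ associated with $u^0+w$ then converges to $\Psi^0$ at $z_0$. Thus $a(z_0)\ne0$ for a path $u=u^0+w$.

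This path corresponds to
$$o=G\big[(\partial_t-\Delta)w-f(u^0+w)+f(u^0)\big].$$
The bracket is continuous and compactly supported. By the lower bound in (1), the range of $B$ contains $C_c^\infty(\mathcal D)$. So $o$ lies in the uniform closure of $GB\mathfrak H$, which is the support of the law of $O$. By continuity in $o$, we have $\mathbb P(a(z_0)\ne0)>0$.

By martingale convergence, the conditional expectation of $a(z_0)$ given some finite number $m$ of coordinates of $\xi$ is not almost surely zero. Let $\zeta$ be its sign. By continuity,
$$\mathbb E[\zeta a]\ge c_0>0\quad\text{on a box }\mathcal B\Subset(0,T)\times\mathcal D.$$

**Step 2: test directions.** Let $w_1,\dots,w_k\in C_c^\infty(\mathcal B)$ have disjoint supports and unit $L^2$ norm. Suppose that each lives on a time interval of length at most $\tau$. Set
$$h_i=\hat q^{-1/2}(\partial_t-\Delta)w_i,\tag{9}$$
where $\hat q^{-1/2}$ acts as a Fourier multiplier. Then $GBh_i=w_i$.

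Write $\|y\|_*^2=\iint\Psi_+y^2$. For $w$ supported in $\mathcal B$ we have $\|w\|_*\lesssim\|w\|_{L^2}$. Jensen's inequality gives
$$\int\Psi_+(t)\,\big(S(t-s)|w(s)|\big)^2\le\int\Psi_+(s)\,w(s)^2\lesssim\|w(s)\|_H^2,$$
so $\|\mathcal Kw\|_*\le R\|w\|_{L^1(0,T;H)}$. Hence the matrix in case 2 of Lemma 4 satisfies
$$\|\mathsf M\|_{\rm op}\le R,\qquad\Big|\mathsf M_{ii}-\iint a\,w_i^2\Big|\le R\sqrt\tau .$$
Therefore (8) applies once $\tau$ is small.

**Step 3: two choices of bumps.** First take $k\asymp\ell^{-d-2}$ translates of one bump, rescaled to duration $\ell^2$ and width $\ell$. Disjointness of supports gives
$$\Big\|\sum c_i(\partial_t-\Delta)w_i\Big\|_{L^2_tH^j_x}\lesssim\ell^{-2-j}|c|$$
for integers $j\geq 0$. By interpolation and (1), $L\lesssim\ell^{-2-\sigma}$. Taking $k\asymp n$ in (8), we obtain
$$e_n(F)\gtrsim n^{\frac12-\frac{2(2+\sigma)}{d+2}}=n^{-\frac12-\frac{2\alpha}{d+2}}.$$

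Next take $k$ bumps of duration $\asymp1/k$ with a fixed spatial profile. Then $L\lesssim k$, and (8) gives $e_n(F)\gtrsim n^{-3/2}$.

Together these prove $e_n(F)\gtrsim n^{-\gamma}$.

### 3.3 The whole field

Section 3.2 already implies $e_n(u(T))\gtrsim n^{-3/2}$. Now take $k\asymp\ell^{-d}$ smooth bumps
$$w_i(t,x)=\ell^{-d/2}w\big((T-t)/\ell^2,(x-x_i)/\ell\big)$$
with disjoint supports in $(0,T]\times\mathcal D$, such that the functions $\phi_i=w_i(T)$ are orthonormal. Define $h_i$ by (9). Then $L\lesssim\ell^{-1-\sigma}$.

By (4), the matrix in case 1 of Lemma 4 satisfies $\|\mathsf M-I\|_{\rm op}\le R\ell^2$. With $\zeta=1$ and $k\asymp n$, (8) gives
$$e_n(u(T))\gtrsim\ell^{1+\sigma-d/2}\asymp n^{-\alpha/d}.$$
This proves all the lower bounds in Theorems 1 and 2.

## 4. Upper bounds for general kernels

This section uses only the upper bound in (1).

**Proposition 5.** For every $\varepsilon>0$ and $n\geq1$ there is a deterministic orthogonal projection $P$ of rank at most $n$ such that
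$$\big(\mathbb E\|Dv(T)P^\perp\|_{\rm HS}^2\big)^{1/2}\le C_\varepsilon n^{-\gamma+\varepsilon}.$$

By (4), $Dv(T)[h]$ pairs $GBh$ with a random function. We approximate both factors in deterministic finite-dimensional spaces, and the two errors multiply. We estimate singular values directly, which requires no boundary compatibility of the noise.

### 4.1 Linear estimates

Say that an operator is *$O(x)$ modulo rank $k$* if it lies within $Cx$, in operator norm, of an operator of rank at most $Ck$.

Let $0<\delta\le\ell\le\sqrt T$. Let $I\subset[0,T]$ be an interval with left endpoint $t_0$ and length $|I|\asymp\ell^2$. Let $G_I$ be the Duhamel operator started at $t_0$. Put
$$n_\delta=\ell^2\delta^{-d-2},\qquad \Lambda_\delta=\log^2(2+1/\delta).$$
We use the scaled norm
$$\|Z\|_{H^\theta(I;Y)}^2=\ell^{-4\theta}\|Z\|_{L^2(I;Y)}^2+\iint_{I^2}\frac{\|Z(t)-Z(t')\|_Y^2}{|t-t'|^{1+2\theta}}\,dt\,dt'.$$

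**Lemma 6.**

(a) If $0\le\rho<d$, then $G_I:L^2(I;H^\rho)\to L^2(I;H)$ is $O(\delta^{2+\rho})$ modulo rank $n_\delta$.

(b) If $0<\theta<1/2$ and $0\le\rho<\theta d$, then $\partial_tG_I:H^\theta(I;H^\rho)\to L^2(I;H)$ is $O(\delta^{2\theta+\rho})$ modulo rank $n_\delta$.

(c) The map $h\mapsto(GBh)(t)\in H$ is $O(\delta^{1+\sigma})$ modulo rank $\delta^{-d}\Lambda_\delta$, uniformly in $t$.

(d) If $\sigma<d$, the map $A_I:h\mapsto(GBh)|_I\in L^2(I;H)$ is $O(\delta^{2+\sigma})$ modulo rank $n_\delta\Lambda_\delta$.

*Proof.* (a), (b) Extend by zero to a circle of length $2|I|$. This extension is bounded on $H^\theta$ for $\theta<1/2$, uniformly in $\ell$ by scaling. On $I$, the operator $G_I$ agrees with periodic convolution by $S(t)1_{[0,|I|]}(t)$.

Put $\omega_m=(1+|m|)/\ell^2$. The $m$-th Fourier multiplier of this convolution is $\int_0^{|I|}e^{-i\pi mt/|I|}S(t)\,dt$. Its $j$-th singular value is $O((\omega_m+j^{2/d})^{-1})$.

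Use the inequality $s_{2j-1}(AA')\le s_j(A)s_j(A')$ for singular values. The $m$-th block of the operator in (a) or (b) then has singular values
$$O\big((\omega_m+j^{2/d})^{-\vartheta}j^{-\rho/d}\big),$$
with $\vartheta=1$ or $\vartheta=\theta$ respectively. The expression in parentheses exceeds $\delta^{2\vartheta+\rho}$ only if
$$j\le\delta^{-d}\qquad\text{and}\qquad1+|m|\le\ell^2\delta^{-2}(\delta^dj)^{-\rho/(\vartheta d)}.$$
Since $\rho<\vartheta d$, there are $O(n_\delta)$ such pairs.

(c) Write $B=B_1+B_2$, with $\operatorname{rank}B_1\lesssim\delta^{-d}$ and $\|B_2\|\lesssim\delta^\sigma$. The map $g\mapsto Gg(t)$ from $L^2(0,t;H)$ to $H$ has singular values $O(j^{-1/d})$. So the part involving $B_2$ is $O(\delta^{1+\sigma})$ modulo rank $\delta^{-d}$.

For $B_1$, let $E\subset L^2(0,t)$ consist of the functions that are polynomials of degree at most $m$ on each interval $[2^{-i-1}t,2^{-i}t]$, $0\le i<m$, and vanish elsewhere. The functions $e^{-\lambda r}$ are bounded by $1$ in the right half-plane. Taylor expansion about the midpoints therefore gives
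$$\sup_{\lambda\ge0}\operatorname{dist}(e^{-\lambda\,\cdot},E)^2\lesssim2^{-m}.$$

Reverse time and expand in eigenfunctions of $\Delta$. On the orthogonal complement of $E\otimes\operatorname{ran}B_1^*$, the part involving $B_1$ has squared Hilbert–Schmidt norm at most $C2^{-m}\|B_1\|_{\rm HS}^2\lesssim2^{-m}\delta^{-d}$. Since $\dim E=O(m^2)$, it suffices to take $m$ to be a large multiple of $\log(2+1/\delta)$.

(d) We have $A_Ih=G_IBh+S(\cdot-t_0)(GBh)(t_0)$. Apply (a) to the first term. For the second, use (c) and the fact that $S(\cdot-t_0):H\to L^2(I;H)$ has singular values $O(j^{-1/d})$. Finally, $\delta^{-d}\le n_\delta$. $\square$

### 4.2 The random factor

Define an $H$-valued function $\boldsymbol\Psi$ by
$$\langle\boldsymbol\Psi(s,y),\varphi\rangle=(\Gamma(T,s)^*\varphi)(y).$$
Scalar operators will act on $H$-valued functions coordinatewise.

Fix a smooth $\chi\ge0$, supported in $[1/4,4]$, with $\sum_{i\in\mathbb Z}\chi(4^ir)=1$ for $r>0$. Put
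$$I=[T-4\ell^2,\,T-\ell^2/4]\cap[0,T],\qquad\Phi(s,y)=\ell^{d/2}\chi\big((T-s)/\ell^2\big)\boldsymbol\Psi(s,y).$$

**Lemma 7.** We have $|\Phi|\le R$ and $|\Phi(z)-\Phi(z')|\le R|z-z'|/\ell$. If $\alpha>1$, then also $\Phi(s)\in\operatorname{dom}\Delta$. In that case $\ell^2\partial_t\Phi$ and $\ell^2\Delta\Phi$ are bounded by $R$ and have increments at most $R(|z-z'|/\ell)^\beta$, for each $0<\beta<1$.

*Proof.* It suffices to prove these bounds for $y(r)=\ell^{d/2}\Gamma(T,T-r)^*\varphi$, where $\ell^2/4\le r\le\min(4\ell^2,T)$, uniformly over $\|\varphi\|_H\le1$.

We have $\partial_ry=\Delta y+k$, with $k(r)=U(T-r)y(r)$. By (2), $|y|\le C$ for $r\ge\ell^2/16$. Apply Duhamel's formula from that time and use (3). For $r\ge r_0:=\ell^2/8$, the increments of $y$ are then at most $R|z-z'|/\ell$. This proves the first assertion.

Now let $\alpha>1$ and $\beta<\beta'<1$. By Lemma 3, the increments of $k$ for $r\ge r_0$ are at most $R(|z-z'|/\ell)^{\beta'}$. Differentiating Duhamel's formula gives
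$$\partial_ry(r)=\Delta S(r-r_0)y(r_0)+S(r-r_0)k(r)+\int_0^{r-r_0}\Delta S(s)\big(k(r-s)-k(r)\big)\,ds.$$
For $r\ge\ell^2/4$, the first two terms satisfy the required bounds by (2) and (3). The integrand and its increments are bounded respectively by
$$Rs^{-1}(\sqrt s/\ell)^{\beta'}\qquad\text{and}\qquad Rs^{-1}\big(\min\{\sqrt s,|z-z'|\}/\ell\big)^{\beta'}.$$
Integration loses at most a logarithm, which is absorbed because $\beta<\beta'$. Changing the upper limit contributes at most $R|r-r'|/\ell^2$. The bounds for $\Delta y=\partial_ry-k$ follow. $\square$

**Lemma 8.** Suppose $\sigma<d$ and $0<\beta<\alpha$. Put $g=U\Phi$. For $\delta\le\ell$ there is a deterministic subspace $E\subset L^2(I\times\mathcal D)$ of dimension $O(n_\delta)$ such that
$$\big\|\operatorname{dist}_{L^2(I\times\mathcal D;H)}(g,E\otimes H)\big\|_2\lesssim\ell\,(\delta/\ell)^\beta.$$

*Proof.* If $\alpha\le1$, take piecewise constants on cells of duration $\delta^2$ and width $\delta$, and use Lemmas 3 and 7.

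Suppose $\alpha>1$, so that $0<\nu<d/2\le3/2$. Put $s_*=\min(\nu,1/2)$. Choose positive numbers $\theta<1/2$, $\rho<\nu$ and $s<s_*$ with
$$\rho<\theta d,\qquad\beta\le2\theta+\rho,\qquad\rho\le1+s.$$
Then also $\beta\le2+s$.

**Step 1: an equation for $g$.** Define
$$M(t)=U(t_0)+\int_{t_0}^tf''(u)\,dW,\qquad b_0=f''(u)f(u)+f'''(u)\big(\tfrac12q(0)-|\nabla u|^2\big).$$
Let $\psi$ be a bounded function in the form domain of $\Delta$. Itô's formula gives
$$\frac d{dt}\langle U-M,\psi\rangle=-\langle\nabla U,\nabla\psi\rangle+\langle b_0,\psi\rangle.$$
To justify this, apply the scalar formula to $f'(S(\epsilon)u(t,x))$, integrate by parts, and let $\epsilon\downarrow0$ using Lemma 3.

The identity holds pathwise. We may therefore test it with $\Phi$ times an eigenfunction of $\Delta$, although $\Phi$ is not adapted. Set
$$Z=\Phi M,\qquad b=\Phi b_0-2\nabla U\cdot\nabla\Phi-U\Delta\Phi+(U-M)\partial_t\Phi.$$
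Since $\Phi$ satisfies the boundary condition, the product rule gives $\partial_t(g-Z)=\Delta g+b$ when tested against each eigenfunction. Also $(g-Z)(t_0)=0$. Solving these scalar equations gives
$$g=Z+\Delta G_IZ+G_Ib=\partial_tG_IZ+G_Ib.\tag{10}$$

**Step 2: the bound on $Z$.** We use the product estimate
$$\|AA'\|_{H^\rho}\lesssim\|A\|_{L^\infty}\|A'\|_{H^\rho}+\|A\|_{H^\rho}\|A'\|_{L^\infty}.\tag{11}$$
It follows by extension from [BCD, §2.8], whose proof applies unchanged when one factor is Hilbert-valued.

By Lemma 3, $\|f^{(j)}(u(t))\|_{H^{1+s}}\le R$ for every $j$. Here we use $\nabla f^{(j)}(u)=f^{(j+1)}(u)\nabla u$ and the fact that $C^{1/2}$ functions are multipliers on $H^s$.

The squared Hilbert–Schmidt norm of $f''(u)B:L^2\to H^\rho$ equals the expectation over $W'$ of $\|f''(u)W'\|_{H^\rho}^2$. It is at most $R$, by (7) and (11). The Burkholder–Davis–Gundy inequality gives the $H^\rho$ part of
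$$\big\|\|M(t)\|_{H^\rho\cap L^\infty}\big\|_p\lesssim1,\qquad\big\|\|M(t)-M(t')\|_{H^\rho\cap L^\infty}\big\|_p\lesssim|t-t'|^{1/2}.\tag{12}$$
For the $L^\infty$ part, the scalar inequality bounds the spatial increments of $M(t)-M(t')$ in $L^p(\Omega)$ by $C|t-t'|^{1/2}|x-x'|^s$. Kolmogorov's criterion then applies. This argument proves (12) for every $\rho<\nu$.

For $A\in\operatorname{dom}\Delta$, elliptic regularity and interpolation give
$$\|A\|_{H^\rho}\lesssim\ell^{-\rho}\big(\|A\|_{L^\infty}+\ell^2\|\Delta A\|_{L^\infty}\big).$$
Apply this to $\Phi(t)$ and $\Phi(t)-\Phi(t')$, and use Lemma 7, (11) and (12). For $\theta<\theta'<1/2$ we obtain
$$\|Z(t)\|_{L^2(\Omega;H^\rho)}\lesssim\ell^{-\rho},\qquad
\|Z(t)-Z(t')\|_{L^2(\Omega;H^\rho)}\lesssim\ell^{-\rho}(|t-t'|/\ell^2)^{\theta'}.$$
Hence
$$\|Z\|_{L^2(\Omega;H^\theta(I;H^\rho))}\lesssim\ell^{1-2\theta-\rho}.\tag{13}$$

**Step 3: the bound on $b$.** Call a random field $A$ *tame* if, uniformly in $t$ and $\ell$, it is bounded in $L^p(\Omega\times\mathcal D)$ for every finite $p$, and
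$$\|A(t,\cdot+y)-A(t,\cdot)\|_{L^2(\Omega\times(\mathcal D\cap(\mathcal D-y)))}\le C_{s'}(|y|/\ell)^{s'}\qquad\text{for all }0<s'<s_*.$$

Products of tame fields are tame. To see this, apply Hölder's inequality with the increment in $L^{2+\epsilon}$, and interpolate that norm between $L^2$ and $L^4$. Integration in $y$ shows that a tame field satisfies $\|A(t)\|_{L^2(\Omega;H^s)}\lesssim\ell^{-s}$.

By Lemmas 3 and 7 and (12), the fields
$$f^{(j)}(u),\quad\nabla u,\quad M,\quad\Phi,\quad\ell\nabla\Phi,\quad\ell^2\Delta\Phi,\quad\ell^2\partial_t\Phi$$
are tame. For $\ell\nabla\Phi$ we use $\|\Phi(t)\|_{H^2}\le R\ell^{-2}$. Thus $\ell^2b$ is tame, and
$$\|b\|_{L^2(\Omega\times I;H^s)}\lesssim\ell^{-1-s}.\tag{14}$$

Let $E$ be the sum of the ranges of the finite-rank operators from Lemma 6(b) and from Lemma 6(a) with exponent $s$. By (10), (13) and (14), the distance in question is at most
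$$C\ell(\delta/\ell)^{2\theta+\rho}+C\ell(\delta/\ell)^{2+s}.\qquad\square$$

### 4.3 Proof of Proposition 5

We may assume $\sigma<d$. Indeed, decreasing $\sigma$ preserves the upper bound in (1), and $\gamma\to3/2$ as $\sigma\uparrow d$. Now
$$\alpha<1+d/2,\qquad\gamma=\frac{2+\sigma+\alpha}{d+2}.$$

Let $n$ be large. Consider the scales $\ell=2^{-i}\sqrt T\ge n^{-1/d}$, $i\ge0$, with their intervals $I_\ell$ and functions $g_\ell$. Let $\ell_*$ be the smallest of these scales, and put $I_*=[T-\ell_*^2,T]$. By (4), for a cutoff $0\le\chi_*\le1$,
$$Dv(T)[h]=\sum_\ell\ell^{-d/2}\iint_{I_\ell\times\mathcal D}g_\ell\,A_{I_\ell}h+\int_{I_*}\chi_*(s)\,\Gamma(T,s)\big(UA_{I_*}h\big)(s)\,ds.\tag{15}$$

For each $\ell$ put $\delta=(\ell^2/n)^{1/(d+2)}$, so that $\delta\le\ell$ and $n_\delta=n$. Take $E_\ell$ from Lemma 8. Include in the range of $P$ both $A_{I_\ell}^*E_\ell$ and the first $Cn\log^2n$ right singular vectors of $A_{I_\ell}$.

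Then $A_{I_\ell}P^\perp$ takes values in $E_\ell^\perp$. By Lemma 6(d), its norm is $O(\delta^{2+\sigma})$. The corresponding term of (15), composed with $P^\perp$, therefore has root mean square Hilbert–Schmidt norm at most
$$C\ell^{1-d/2}(\delta/\ell)^\beta\delta^{2+\sigma}
=C(\ell/\delta)^{\alpha-\beta}\,n^{-\gamma}\,\ell^{\,2-\frac d2+\alpha\frac{2-d}{d+2}}.$$
The last exponent is positive. This is clear for $d\le2$, and for $d=3$ it equals $1/2-\alpha/5$. Also $\ell/\delta\lesssim n^{1/(d+2)}$.

For the last term of (15), include the first $Cn\log^2n$ right singular vectors of $A_{I_*}$. Applying Lemma 6(d) at the scales $\delta=2^{-j}\ell_*$ gives
$$\|A_{I_*}P^\perp\|_{\rm HS}^2\lesssim\sum_\delta\ell_*^2\delta^{-d-2}\Lambda_\delta\,\delta^{4+2\sigma}\lesssim\ell_*^{2+2\alpha}\log^2n.$$
The operator applied to $A_{I_*}h$ in (15) has norm at most $R\ell_*$. So this term contributes at most $Cn^{-(2+\alpha)/d}\log n$. In the present range, $(2+\alpha)/d\ge\gamma$.

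There are $O(\log n)$ scales, and $\operatorname{rank}P=O(n\log^3n)$. Take $\beta$ close to $\alpha$ and absorb the logarithms into $n^\varepsilon$. $\square$

### 4.4 Completion of the proof of Theorem 1

By (6) and Proposition 5, $v(T)$ can be approximated in $L^2(\Omega;H)$ with error $O(n^{-\gamma+\varepsilon})$. One further observation gives $\langle O(T),\varphi\rangle$ exactly. This proves the first upper bound.

By Lemma 6(c), the singular values of $h\mapsto(GBh)(T)$ are $O(j^{-(1+\sigma)/d+\varepsilon})$. Hence $n$ observations approximate $O(T)$ with error $O(n^{-\alpha/d+\varepsilon})$. Since $\min(\gamma,\alpha/d)=\gamma_*$, the second upper bound follows. $\square$

## 5. An optimal scheme for white noise

From now on $\mathcal D=\mathbb T$ and $B=I$.

### 5.1 The scheme

Put $\tau=T/N^2$ and $I_m=[t_m,t_{m+1})$. Let $\Pi$ be the orthogonal projection onto the space $\mathcal T_N$ of real trigonometric polynomials of degree at most $N$. Let $P_0$ and $P_1$ be the orthogonal projections in time onto functions that are constant, respectively affine, on each $I_m$.

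**The noise.** Sample $P\xi$, where $P=P_1\Pi$. This takes $2N^2(2N+1)$ independent Gaussians. Put
$$\mathcal G=\sigma(P\xi),\qquad X=S\Pi u_0+GP\xi,\qquad Y=O-GP\xi.$$
The field $Y$ is independent of $\mathcal G$. With $\epsilon_{k,t}(s)=e^{-k^2(t-s)}1_{s<t}$, define
$$\kappa(t)=\frac1{2\pi}\sum_{|k|\le N}\|(1-P_1)\epsilon_{k,t}\|_{L^2(0,T)}^2+\frac1{2\pi}\sum_{k>N}k^{-2}.$$
Each term of the first sum is $O(\tau)$, because $\epsilon_{k,t}$ is bounded by $1$ and has total variation at most $2$. Moreover,
$$\kappa(t)-\operatorname{Var}Y(t,x)=\frac1{2\pi}\sum_{k>N}k^{-2}e^{-2k^2t}.$$
Hence
$$\operatorname{Var}Y\le\kappa\lesssim N^{-1},\qquad\int_0^T|\kappa-\operatorname{Var}Y|\,dt\lesssim N^{-3}.\tag{16}$$

**The corrected drift.** Set
$$f_\kappa=f+\tfrac12\kappa f''+\tfrac18\kappa^2f^{(4)}.$$
For the Allen–Cahn drift $f(y)=y-y^3$, this is $(1-3\kappa)y-y^3$.

Choose $a>0$ such that $|f^{(j)}(y)|\lesssim(1+|y|)^{1/(2a)}$ for $j\le5$. Let $\operatorname{cl}$ clip real numbers to $[-N^a,N^a]$. Define the discrete Fourier projection $\mathcal I\psi\in\mathcal T_N$ by
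$$\langle\mathcal I\psi,\phi\rangle=\frac{2\pi}{8N}\sum_{j=0}^{8N-1}\psi(x_j)\phi(x_j),\qquad\phi\in\mathcal T_N.$$
Let $t_{m,i}$ be the $\lceil\log N\rceil$ Gauss–Legendre nodes in $I_m$, with positive weights $\omega_i$ summing to one. For $y\in\mathcal T_N$ put
$$\mathcal N_m(y)=\sum_i\omega_i\,\mathcal I\Big[f_{\kappa(t_{m,i})}\big(\operatorname{cl}(y+X(t_{m,i}))\big)\Big].$$

**Time stepping.** Let $\phi_1$ and $\phi_2$ be the entire functions $(e^z-1)/z$ and $(e^z-1-z)/z^2$, evaluated at $\tau\Delta$. Starting from $w_0=0$, take the two-stage exponential Runge–Kutta step
$$y_m=\phi_1w_m+\tau\phi_2\,\mathcal N_m(\phi_1w_m),\qquad
w_{m+1}=e^{\tau\Delta}w_m+\tau\phi_1\,\mathcal N_m(y_m).\tag{17}$$

**Output.** Return $\widehat u_{0,j}=u_0(x_j)$ and, for $m\ge1$,
$$\widehat u_{m,j}=w_m(x_j)+\widehat O_{m,j}.$$
Here $\widehat O_{m,j}$ approximates $(Su_0+O)(t_m,x_j)$ and is constructed as follows; compare [DG, AGK].

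Compute the modes $|k|\le N\log N$ exactly by the Ornstein–Uhlenbeck recursion. For $|k|\le N$, its innovation is sampled jointly with the two coordinates of $P\xi$ for that mode and step. The joint covariance is an explicit $3\times3$ matrix.

For the higher modes, keep only the noise from the most recent step. The error is $O(e^{-T\log^2N})$. The resulting grid vectors are stationary and independent between steps, so their real discrete Fourier coefficients are independent Gaussians. Up to normalisation, their variances are sums of $(1-e^{-2k^2\tau})/k^2$ over the higher modes in a residue class modulo $8N$.

Dropping these exponentials causes a further error $O(e^{-T\log^2N})$. The sums then reduce to finite ones by $\sum_{l\in\mathbb Z}(b+l)^{-2}=\pi^2/\sin^2(\pi b)$ and $\sum_{l\ge1}l^{-2}=\pi^2/6$. Thus $\widehat O$ costs $O(N^3\log N)$ operations, and its error is smaller than every power of $1/N$.

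**Cost.** On $I_m$, each Fourier coefficient of $X$ solves a linear ODE with affine forcing. If $L_0,L_1$ are the orthonormal Legendre polynomials on $I_m$, then for $t\in I_m$,
$$\|P_1\epsilon_{k,t}\|^2=e^{-2k^2(t-t_m)}\|P_1\epsilon_{k,t_m}\|^2+\sum_{i=0}^1\Big(\int_{t_m}^te^{-k^2(t-s)}L_i(s)\,ds\Big)^2.\tag{18}$$
So $\kappa$ and the coefficients of $X$ cost $O(N)$ operations per node. With the fast Fourier transform, the total cost is $O(N^3\log^2N)$.

It remains to estimate $v(t_m)-w_m$.

### 5.2 The sampled noise determines $v$ to order $5/2$

**Lemma 9.** $\ \sup_{t,x}\|v(t,x)-\mathbb E[v(t,x)\mid\mathcal G]\|_p\lesssim N^{-5/2}$.

*Proof.* Fix $(t,x)$. For $s<t$ put
$$\Psi(s)=\Gamma(t,s)^*\delta_x,\qquad\Psi_+(s)=S(t-s)\delta_x,\qquad g=U\Psi,$$
and extend these functions by zero to $s\ge t$. Unmarked norms in this proof are those of $L^2((0,\infty)\times\mathbb T)$. We have
$$Dv(t,x)=G^*g,\qquad\Psi=\Psi_++G^*g,\qquad0\le\Psi\lesssim\Psi_+,\qquad\|\Psi_+\|\lesssim1.$$
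In particular $\|g\|\le R$. By the Fourier transform, $\partial_sG^*$ and $\Delta G^*$ are contractions on $L^2$.

Let $z=(r,y)$ with $0\le r\le T$. The preceding facts give $\|G^*g(\cdot+z)-G^*g\|\le R|z|$. The number $\|\Psi_+(\cdot+z)-\Psi_+\|$ is the standard deviation of an increment of $O$, so it is $O(|z|^{1/2})$. Lemma 3(a) and Minkowski's inequality give
$$\big\|\,\|(U(\cdot+z)-U)\Psi(\cdot+z)\|\,\big\|_p\lesssim|z|^{1/2}\|\Psi_+\|.$$
Altogether,
$$\big\|\,\|g(\cdot+z)-g\|\,\big\|_p\lesssim|z|^{1/2}.\tag{19}$$

Parseval's identity gives
$$\|(1-\Pi)G^*g\|^2\le N^{-4}\|(1-\Pi)g\|^2\lesssim N^{-3}\int_0^{1/N}\|g(\cdot+(0,y))-g\|^2\,dy.$$
The operator $\partial_sG^*$ commutes with forward time shifts. The Poincaré inequality on each step therefore gives
$$\|(1-P_1)G^*g\|^2\le\tau^2\|(1-P_0)\partial_sG^*g\|^2\le\tau\int_0^\tau\|g(\cdot+(r,0))-g\|^2\,dr.$$
By (19), $\big\|\,\|P^\perp G^*g\|\,\big\|_p\lesssim N^{-5/2}$. The $L^p$ form of (6) finishes the proof. $\square$

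Observe $O(T,x)$ in addition to $P\xi$. Lemma 9 then gives $e_n(u(T,x))\lesssim n^{-5/6}$. Together with Section 3.2, this proves Theorem 2(b).

### 5.3 Consistency

Write $A=\widetilde O(b)$ if for each $p$ there are $C,c$ such that $\sup_{t,x}\|A(t,x)\|_p\le Cb\log^cN$. Write $A=\widetilde O_1(b)$ if the same bound holds for $\int_0^T\sup_x\|A(t,x)\|_p\,dt$.

The Dirichlet kernel has continuous and discrete $L^1$ norms $O(\log N)$. Hence $\Pi$, $\mathcal I$ and $P_0$ preserve both kinds of bound. We also use a Jackson kernel $J_N\in\mathcal T_N$, which satisfies
$$\int J_N=1,\qquad0\le J_N(x)\lesssim N(1+N|x|)^{-4}.$$

Define
$$\bar g=\mathbb E[f(u)\mid\mathcal G],\qquad\bar w=GP_0\Pi\bar g.$$

**Lemma 10.** We have
$$v-\bar w=\widetilde O(N^{-5/2}),\qquad P_0\Pi\bar g=\mathcal N_m(P_0\bar w)+\widetilde O_1(N^{-5/2}),$$
where $m$ is the index of the current step.

*Proof.* **Step 1: the comparison function.** By Lemma 3(a) and conditional Jensen, both $\bar g$ and $GP\xi=\mathbb E[O\mid\mathcal G]$ have increments $O(|z-z'|^{1/2})$ in $L^p(\Omega)$. Since $|\hat u_0(k)|\lesssim k^{-2}$, the same holds for $X$. In particular,
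$$(1-P_0)\bar g=\widetilde O(N^{-1/2}),\qquad(1-\Pi)\bar g=(1-\Pi)(\bar g-J_N*\bar g)=\widetilde O(N^{-1/2}).$$

As operators on $L^\infty$,
$$\|S(r)(1-\Pi)\|\lesssim\min\Big\{\log N,\sum_{k>N}e^{-k^2r}\Big\},\qquad\sup_{0\le r'\le\tau}\|S(r+r')-S(r)\|\lesssim\min\{1,\tau/r\}.$$
The integral of each bound over $(0,T)$ is $O(N^{-2}\log^2N)$; for the first, split at $r=N^{-2}\log N$. These are bounds on the $L^1$ norms of convolution kernels, so they also apply to $L^p(\Omega)$-valued functions.

Now write
$$G\bar g-\bar w=G(1-\Pi)\bar g+\Pi G(1-P_0)\bar g.$$
In the second term, we may replace $S(t-s)$ by $S(t-s)-S(t-t_m)$ on each complete step $I_m$. The incomplete step has length at most $\tau$. Both terms are therefore $\widetilde O(N^{-5/2})$. Since $G\bar g=\mathbb E[v\mid\mathcal G]$, Lemma 9 gives the first assertion.

The same kernel bounds and (2) also give
$$\bar w,\ \partial_x\bar w=\widetilde O(1),\qquad\bar w-P_0\bar w=\widetilde O(N^{-2}).\tag{20}$$

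**Step 2: averaging over $Y$.** We have
$$u=\bar w+X+Y+(v-\bar w)+S(1-\Pi)u_0.$$
The last term is bounded and is $\widetilde O_1(N^{-3})$. The field $\bar w+X$ is $\mathcal G$-measurable. The field $Y$ is centred Gaussian and independent of $\mathcal G$. Taylor expansion to order four in $Y$, together with (16), gives
$$\bar g=f_\kappa(\bar w+X)+\widetilde O_1(N^{-5/2}).$$

**Step 3: freezing $\bar w$.** On $I_m$ put $y=P_0\bar w$. By (16), (20) and $X-X(t_m)=\widetilde O(N^{-1/2})$,
$$f_\kappa(\bar w+X)-f_\kappa(y+X)=f'(y+X(t_m))\,(\bar w-y)+\widetilde O(N^{-5/2}).$$
The first term on the right has mean zero over $I_m$, so $P_0$ annihilates it.

**Step 4: quadrature in time.** On $I_m$,
$$f_{\kappa(t)}(y+X(t))=\sum_{j=0}^4\frac{f_{\kappa(t)}^{(j)}(y+X(t_m))}{j!}\,(X(t)-X(t_m))^j+\widetilde O(N^{-5/2}).$$
By the ODE for $X$ and by (18), both $X$ and $\kappa$ extend from $I_m$ to entire functions of $t$. Since $k^2\tau\le T$ for $|k|\le N$, they are $O(N)$ in every $L^p(\Omega)$ on the disc $|t-t_m|\le e^5\tau$. The sum above is therefore $O(N^7)$ on that disc.

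The Gauss rule is exact for polynomials of degree less than $2\lceil\log N\rceil$. By Cauchy's estimates, its error on this sum is $O(N^7e^{-10\log N})=O(N^{-3})$. Hence
$$P_0f_\kappa(y+X)=\sum_i\omega_if_{\kappa(t_{m,i})}(y+X(t_{m,i}))+\widetilde O(N^{-5/2}).$$

**Step 5: quadrature in space.** Fix a node and put $A=y+X(t_{m,i})\in\mathcal T_N$. Define
$$\Theta(x)=\int_{\mathbb T}J_N(x-x')\sum_{j=0}^4\frac{f_\kappa^{(j)}(A(x'))}{j!}\,(A(x)-A(x'))^j\,dx'.$$
Then $\Theta\in\mathcal T_{5N}$, so $\mathcal I\Theta=\Pi\Theta$.

Up to logarithms, the increments of $A$ are $O(|x-x'|^{1/2})$ in every $L^p(\Omega)$. Also $\int J_N(x)|x|^{5/2}dx\lesssim N^{-5/2}$. Taylor's theorem gives $f_\kappa(A)-\Theta=\widetilde O(N^{-5/2})$, and therefore
$$(\Pi-\mathcal I)f_\kappa(A)=\widetilde O(N^{-5/2}).$$

Finally, $A=\widetilde O(1)$, so $\mathbb P(|A(x)|>N^a)$ decays faster than every power of $N$. Clipping thus changes $f_\kappa(A)$ by $\widetilde O(N^{-3})$. Combining Steps 2–5 proves the second assertion. $\square$

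### 5.4 Stability and the proof of Theorem 2(a)

Unmarked norms now refer to $L^2(\mathbb T)$. We may assume that $N$ is large.

The scalar function $f_\kappa\circ\operatorname{cl}$ and its Lipschitz constant are $O(N^{1/2})$. Its derivative is at most $K+C\kappa N^{1/2}\le C$. On $\mathcal T_N$, the grid inner product equals the $L^2$ inner product. Hence $\mathcal N_m$ and its Lipschitz constant are $O(N^{1/2})$, and
$$\langle\mathcal N_m(y)-\mathcal N_m(y'),y-y'\rangle\le C\|y-y'\|^2.\tag{21}$$

Extend the values $w_m$ to a continuous function $w$ by solving $\partial_tw=\Delta w+\mathcal N_m(y_m)$ on $I_m$. On this interval, $P_0w=\phi_1w_m+\tau\phi_2\mathcal N_m(y_m)$. From (17) we obtain successively
$$\|y_m-\phi_1w_m\|\lesssim\tau N^{1/2},\qquad\|P_0w-y_m\|\lesssim\tau^2N,\qquad\|\mathcal N_m(y_m)-\mathcal N_m(P_0w)\|\lesssim N^{-5/2}.$$

By Lemma 10, the error $e=w-\bar w$ satisfies $e(0)=0$ and
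$$\partial_te=\Delta e+E_m+r_1+r_2,\qquad E_m=\mathcal N_m(P_0w)-\mathcal N_m(P_0\bar w),\tag{22}$$
where $r_1=\widetilde O_1(N^{-5/2})$ and $\sup_t\|r_2(t)\|\lesssim N^{-5/2}$.

Put $\eta_m=\int_{I_m}\|r_1+r_2\|\,dt$. Since $\tau N^{1/2}\to0$, Duhamel's formula gives
$$\sup_{I_m}\|e\|\le2(\|e(t_m)\|+\eta_m).$$
The function $E_m$ is constant in time on $I_m$. By (21),
$$\int_{I_m}\langle E_m,e\rangle\,dt=\tau\langle E_m,P_0e\rangle\le C\tau\|P_0e\|^2.$$
The energy inequality for (22) now gives
$$\|e(t_{m+1})\|^2\le(1+C\tau)(\|e(t_m)\|+2\eta_m)^2.$$
Iterating,
$$\sup_t\|e(t)\|\lesssim\sum_m\eta_m=\widetilde O(N^{-5/2}).\tag{23}$$

It remains to pass to point values. Since $e(t)\in\mathcal T_N$, we have $\|e(t)\|_{L^\infty}\lesssim N^{1/2}\|e(t)\|$. Thus $w=\widetilde O(1)$.

Write $E_m=\mathcal I\psi_m$, where $\psi_m$ is the difference of the weighted sums in the definition of $\mathcal N_m$. The mean value theorem and polynomial growth give $|\psi_m|\le A_m|P_0e|$, with $A_m=\widetilde O(1)$. By Cauchy–Schwarz and (23), the grid average of $|\psi_m|$ is $\widetilde O(N^{-5/2})$. This average bounds every Fourier coefficient of $E_m$.

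Since $\sum_ke^{-k^2r}\lesssim r^{-1/2}$ is integrable, the terms $E_m$ contribute $\widetilde O(N^{-5/2})$ to Duhamel's formula for $e(t,x)$. The same holds for $r_1$, by positivity and contractivity of $S$. It holds for $r_2$ because $\|S(r)\|_{L^2\to L^\infty}\lesssim r^{-1/4}$.

Hence $e=\widetilde O(N^{-5/2})$, and Lemma 10 gives $v-w=\widetilde O(N^{-5/2})$. This proves Theorem 2(a). $\square$
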